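\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cp}{\gamma^{\ulcorner}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}

\title{Short proofs that the corner path is nearly\\ the most likely geodesic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the two asymptotic theorems of McKeown and Nakajima on the most likely geodesic in last passage percolation. The first says that a path with linearly many corners is exponentially less likely to be a geodesic than the corner path. The second says that, for planar exponential weights, the corner path and the most likely path both have probability $(2/e)^{2n}\exp(\frac43\sqrt{2n}+o(\sqrt n))$. Our proof of the second uses the elementary path crossing inequality in place of all point-to-line and coalescence estimates. It also improves the error to $O(n^{3/7})$.
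\end{abstract}

\section{Introduction}

Attach i.i.d.\ weights $\omega_x$ to the vertices of $\ZZ^d$, $d\ge2$. A directed path takes its steps in $\{e_1,\dots,e_d\}$, and its passage time $L(\gamma)$ is the sum of the weights at its vertices. Let $\Gamma_n$ denote the directed paths from $0$ to $(n,\dots,n)$, and put
\[
L_n=\max_{\gamma\in\Gamma_n}L(\gamma),\qquad
\Gamma_n^*=\{\gamma\in\Gamma_n:L(\gamma)=L_n\},\qquad
\mu=\lim_{n\to\infty}\frac{L_n}{dn}\quad\text{a.s.}
\]
The paths in $\Gamma_n^*$ are the \emph{geodesics}, and $\mu$ is the \emph{time constant}.

Which path has the best chance of being a geodesic? Alberts and Cator \cite{AC} predicted that it is the \emph{corner path} $\cp$, which takes $n$ steps in direction $e_d$, then $n$ steps in direction $e_{d-1}$, and so on. Alberts, Basu, Groathouse and Shen \cite{ABGS} found the exponential order of its probability in the plane. For exponential weights it is $(2/e)^{2n+o(n)}$, as Z.~Liu had conjectured. McKeown and Nakajima \cite{MN} then proved two asymptotic comparisons between $\cp$ and other paths, which are Theorems~\ref{thm:corners} and~\ref{thm:probability} below.

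Theorem~\ref{thm:probability} is the harder of the two. It gives the second term of $\log\PP(\cp\in\Gamma_n^*)$ for exponential weights. The source of this term was identified in \cite{MN}: if the passage time through the bulk of the square is too small by order $\sqrt n$, then $\cp$ can afford lighter weights near its two ends. To make this rigorous, \cite{MN} cuts the square along its antidiagonal. That requires a new sharp lower tail for point-to-line passage times, which is derived from the Forrester--Rains identities, determinantal formulas and a Hardy space inequality. It also requires the GOE Tracy--Widom limit and coalescence of geodesics.

We keep the square whole and need none of these. Three observations take their place.
\begin{enumerate}[label=(\Alph*)]
\item Every other path misses the vertex $(0,n)$. One weight of size $n^{3/7}$ there costs little, and it absorbs the fluctuations of all shortcuts at once.
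\item A shortcut from near the start of $\cp$ must cross a shortcut to near its end. Hence a deficit in the point-to-point time can always be shared between the two ends, in proportions that depend on the bulk weights. This is Lemma~\ref{lem:split}, the main new step.
\item Doubling the weights on a path bounds its probability by the Laplace transform of $L_n$, which gives the upper bound.
\end{enumerate}
The only integrable inputs left are two published point-to-point tail estimates. Both kinds of estimate are inputs to \cite{MN} as well.

Besides the idea of lightening the ends, we take two devices from \cite{MN}: cyclic shifts to keep a walk above a line, and comparison with a passage time started further back. The crossing inequality itself is folklore; see \cite{DOV} for arguments of this type. Large weights near the corner were used in \cite{ABGS}.

For Theorem~\ref{thm:corners} we follow the outline of \cite{MN}, which is to tilt the weights on the path and flip its corners. The saving there comes from using one tilt for both paths, so that the rate function cancels, and from much shorter proofs of the two supporting estimates. We do not treat the results of \cite{MN} on staircase paths or Bernoulli weights. No statement of \cite{MN} is used below.

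\subsubsection*{Note on the use of artificial intelligence}
This paper, including its proofs, was written by an AI model.

\section{Results}

\subsection*{Notation and preliminaries}
Let $\1=(1,\dots,1)$ and let $|x|$ be the $\ell^1$ norm. For $u\le v$, write $L(u;v)$ for the largest passage time of a directed path from $u$ to $v$, both endpoints included. Put $Z(u;v)=L(u;v)-\omega_u$ and $z(x)=\EE Z(0;x)$.

The function $z$ is superadditive and invariant under permutations of the coordinates. By Kingman's theorem, $z(n\1)/(dn)$ converges to $\mu$, and $\mu$ is also its supremum. The $d$ cyclic shifts of $x\in\ZZ_{\ge0}^d$ add up to $|x|\1$, so $d\,z(x)\le z(|x|\1)\le d\mu|x|$. That is,
\begin{equation}\label{eq:mean}
z(x)\le\mu|x|,\qquad\text{and in particular}\quad \EE\omega_0\le\mu .
\end{equation}

We use two standard inequalities for independent variables. By Harris's inequality, events which are all increasing, or all decreasing, are positively correlated. By McDiarmid's inequality \cite{McD}, if a function of $r$ independent variables changes by at most $a$ when any one of them is changed, then it exceeds its mean by $t$ with probability at most $\exp(-2t^2/(ra^2))$.

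The letters $c,C$ denote positive constants whose values may change, and $n$ is always taken large.

\subsubsection*{Paths with many corners}
A vertex $x$ of $\gamma$ is a \emph{corner} if $\gamma$ enters it by a step $e_i$ and leaves it by a step $e_j\ne e_i$. Its \emph{flip} is $\hat x=x-e_i+e_j$. Let $D(\gamma)$ be the set of corners, and let $\Lambda(t)=\log\EE e^{t\omega_0}$. The hypotheses are those of \cite{MN}.

\begin{assumption}\label{ass:tail}
For some $\nu>1$ and $c>0$, we have $\PP(\omega_0<-t)<e^{-ct^\nu}$ for every $t>0$.
\end{assumption}

\begin{assumption}\label{ass:tilt}
The function $\Lambda$ is finite near $0$, and $\mu<\sup_{t\ge0}\Lambda'(t)$.
\end{assumption}

\begin{theorem}[{\cite[Theorem 1]{MN}}]\label{thm:corners}
Let $d\ge2$ and let Assumptions~\ref{ass:tail} and~\ref{ass:tilt} hold. For each $\epsilon>0$ there is $C_\epsilon>0$ such that, for all large $n$ and all $\gamma\in\Gamma_n$ with $|D(\gamma)|>\epsilon n$,
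\[
\frac{\PP(\gamma\in\Gamma_n^*)}{\PP(\cp\in\Gamma_n^*)}\le C_\epsilon e^{-n/C_\epsilon}.
\]
\end{theorem}

\subsubsection*{The corner path under exponential weights}
Now let $d=2$ and $\omega_x\sim\mathrm{Exp}(1)$. Then $\mu=2$, there is almost surely a single geodesic $\gamma_n^*$, and sums of weights have rate function $I(\lambda)=\lambda-1-\log\lambda$.

Write $L^{p,q}$ for the passage time across a rectangle of $p\times q$ vertices, so that $L_n$ has the law of $L^{n+1,n+1}$. By \cite[Proposition 1.4]{J}, $L^{p,q}$ is distributed as the largest eigenvalue of the Laguerre unitary ensemble with parameters $p,q$. We quote two estimates for this eigenvalue.

The first is due to Ledoux and Rider \cite[Theorem 2]{LR}. With $\sigma=(\sqrt p+\sqrt q)^2$, for all $p,q\ge1$ and $0<\eta\le1$,
\begin{equation}\label{eq:LR}
\PP\big(L^{p,q}\ge(1+\eta)\sigma\big)\le Ce^{-c\sqrt{pq}\,\eta^{3/2}},\qquad
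\PP\big(L^{p,q}\le(1-\eta)\sigma\big)\le Ce^{-c\,pq\,\eta^{3}} .
\end{equation}

The second is due to Deift, Its and Krasovsky \cite[Section 5]{DIK}, who call the probability below $D_s(\alpha)$ and expand it to higher order. There is a constant $t_0$ such that, for large $s$ and uniformly in $0<\alpha<1-t_0s^{-2/3}$,
\[
\log\PP(L^{s,s}\le4s\alpha)=s^2\Big(\frac32+\log\alpha-2\alpha+\frac{\alpha^2}2\Big)+O(\log s).
\]
The bracket equals $-\int_\alpha^1(1-u)^2u^{-1}\,du$. Bounding $u^{-1}$ between $1$ and $\alpha^{-1}$ gives, for $4t_0s^{1/3}<h<4s$,
\begin{equation}\label{eq:DIK}
-\frac{h^3}{192(s-h/4)}-C\log s\le\log\PP(L^{s,s}\le4s-h)\le-\frac{h^3}{192s}+C\log s .
\end{equation}
After enlarging $C$, the upper bound also holds trivially for $0\le h\le4t_0s^{1/3}$. This is the point-to-point lower tail that \cite{MN} takes as its starting point.

\begin{theorem}\label{thm:probability}
Let $d=2$ and $\omega_x\sim\mathrm{Exp}(1)$. For all large $n$,
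\begin{align}
\max_{\gamma\in\Gamma_n}\log\PP(\gamma=\gamma_n^*)&\le-2nI(2)+\tfrac43\sqrt{2n}+C\log n,\label{eq:upper}\\
\log\PP(\cp=\gamma_n^*)&\ge-2nI(2)+\tfrac43\sqrt{2n}-Cn^{3/7}.\label{eq:lower}
\end{align}
In particular,
\[
\lim_{n\to\infty}\frac{\log\PP(\cp=\gamma_n^*)+2nI(\mu)}{\sqrt{2n}}
=\lim_{n\to\infty}\frac{\max_{\gamma\in\Gamma_n}\log\PP(\gamma=\gamma_n^*)+2nI(\mu)}{\sqrt{2n}}=\frac43 .
\]
\end{theorem}

The last display is \cite[Theorem 2]{MN}.

\section{Proof of Theorem~\ref{thm:corners}}

The proof uses two estimates from the appendices. Lemma~\ref{lem:lowertail} says that $L_n$ is superexponentially unlikely to be small. Lemma~\ref{lem:excursions} says that, with probability bounded below, no shortcut of $\cp$ has average weight much above $\mu$.

\begin{proof}[Proof of Theorem~\ref{thm:corners}]
Every path in $\Gamma_n$ has $N=dn+1$ vertices. By Assumption~\ref{ass:tilt}, the weights are not constant, and there is $\theta_0>0$ with $\Lambda$ finite near $\theta_0$ and $\Lambda'(\theta_0)>\mu$. For independent weights $\omega,\omega'$, put
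\[
p=\max_{0\le\theta\le\theta_0}\EE\big[e^{\theta\omega-\Lambda(\theta)};\ \omega\ge\omega'\big].
\]
The expectation is continuous in $\theta$, and it is less than $1$ because $\PP(\omega<\omega')>0$. Hence $p<1$. Choose $\delta>0$ so small that
\[
\mu+2\delta<\Lambda'(\theta_0)\qquad\text{and}\qquad p^{\epsilon}e^{4d\theta_0\delta}<1 .
\]
Since $\Lambda'(0)\le\mu$, some $\theta\in(0,\theta_0)$ has $\Lambda'(\theta)=\mu+2\delta$. Let $\QQ_\gamma$ be the product measure in which the weights on $\gamma$ are tilted by $\theta$. They then have mean $\mu+2\delta$, and
\begin{equation}\label{eq:tilt}
\frac{d\PP}{d\QQ_\gamma}=\rho\,e^{-\theta(L(\gamma)-N\mu)},\qquad\rho=e^{N(\Lambda(\theta)-\theta\mu)} .
\end{equation}

We first bound the numerator. If $\gamma$ is a geodesic, then $\omega_x\ge\omega_{\hat x}$ at each corner $x$. A flip preserves the sum of the coordinates, so the flips are distinct and lie off $\gamma$. Under $\QQ_\gamma$ these $|D(\gamma)|$ inequalities are therefore independent, and each has probability at most $p$. We use \eqref{eq:tilt} when $L(\gamma)\ge N(\mu-\delta)$ and Lemma~\ref{lem:lowertail} otherwise. For any fixed $A$, this gives
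\begin{equation}\label{eq:numerator}
\PP(\gamma\in\Gamma_n^*)\le\rho\,e^{\theta\delta N}p^{\epsilon n}+e^{-An}.
\end{equation}

For the denominator, number the vertices of $\cp$ from $0$ to $dn$. Let $F$ be the event that, for each corner $t\in\{n,2n,\dots,(d-1)n\}$, every block of consecutive vertices beginning at $t$ or ending at $t-1$ has average weight at least $\mu+\delta$. On $F$, every block containing a corner has average at least $\mu+\delta$.

A random walk with positive drift stays nonnegative forever with some probability $q>0$. So Harris's inequality gives $\QQ_{\cp}(F)\ge q^{2(d-1)}$, with $q$ independent of $n$. By the law of large numbers, $L(\cp)\le N(\mu+3\delta)$ with $\QQ_{\cp}$-probability tending to $1$. Thus \eqref{eq:tilt} yields $\PP(F)\ge c\rho\,e^{-3\theta\delta N}$.

Let $E_n$ be the event of Lemma~\ref{lem:excursions} with $\lambda=\mu+\delta$. It is independent of $F$. On $E_n\cap F$, no excursion from $\cp$ outweighs the block it skips, so $\cp$ is a geodesic. Hence
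\[
\PP(\cp\in\Gamma_n^*)\ge c\rho\,e^{-3\theta\delta N}.
\]
Take $A$ so large that $e^{-An}\le e^{-n}\rho\,e^{-3\theta\delta N}$. Dividing \eqref{eq:numerator} by the last display bounds the ratio by $C(p^\epsilon e^{4d\theta_0\delta})^n+Ce^{-n}$, which proves the theorem.
\end{proof}

\section{Proof of Theorem~\ref{thm:probability}}

\begin{proof}[Proof of the upper bound \eqref{eq:upper}]
Fix $\gamma\in\Gamma_n$ and double the weights on $\gamma$. Denote passage times in the new weights by $L'$. The new weights have density $2^{-(2n+1)}e^{L(\gamma)/2}$ with respect to the old ones, and $L'_n\ge L_n$. Therefore
\[
\PP(\gamma=\gamma_n^*)=2^{2n+1}\,\EE\big[e^{-L'(\gamma)/2};\ L'(\gamma)=L_n'\big]\le2^{2n+1}\,\EE e^{-L_n/2}.
\]
Put $s=n+1$. Substituting $x=4s-h$ and using \eqref{eq:DIK},
\[
\EE e^{-L_n/2}=\frac12\int_0^\infty e^{-x/2}\,\PP(L_n\le x)\,dx
\le e^{-2s}\Big(1+s^C\max_{h\ge0}e^{h/2-h^3/(192s)}\Big).
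\]
The exponent is largest at $h=4\sqrt{2s}$, where it equals $\frac43\sqrt{2s}$. Since $4^ne^{-2n}=e^{-2nI(2)}$, this proves \eqref{eq:upper}.
\end{proof}

For the lower bound, we first write down what it means for $\cp$ to be the geodesic. Call $\{1,\dots,n\}\times\{0,\dots,n-1\}$ the \emph{bulk}; these are the vertices off $\cp$. For $1\le i\le n-1$ and $0\le j,k\le n-1$, set
\[
x_i=\omega_{(0,i)},\qquad y_i=\omega_{(n-i,n)},\qquad T(j,k)=L\big((1,j);(n-k,n-1)\big).
\]
Any path other than $\cp$ enters the bulk at some $(1,j)$ and leaves it at some $(n-k,n-1)$. So $\cp$ is a geodesic exactly when
\begin{equation}\label{eq:criterion}
\omega_{(0,n)}+\sum_{i=j+1}^{n-1}x_i+\sum_{i=k+1}^{n-1}y_i\ge T(j,k)\qquad\text{for all }j,k .
\end{equation}

We use the scales
\[
H=4\sqrt{2n},\qquad K=n^{3/7},\qquad m=\lfloor n^{4/7}\rfloor .
\]
Here $H$ is the deficit we impose on the bulk, $K$ is the weight we place at $(0,n)$, and $m$ is the length of the two end segments of $\cp$ that we lighten. Define the \emph{slack} of a shortcut by
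\[
f(j,k)=K+2(n-j)+2(n-k)-T(j,k).
\]
Let $G=G_1\cap G_2$, where
\[
G_1=\{f(j,k)\ge0\text{ for all }j,k\},\qquad G_2=\{f(j,k)\ge H\text{ for all }j,k\le m\}.
\]
These events depend only on the bulk.

At first sight $G$ is too weak. Lightening one end of $\cp$ helps every shortcut that skips this end, while $G_2$ only penalises shortcuts that skip both ends. The next lemma shows that the others are penalised automatically.

\begin{lemma}\label{lem:split}
On $G$ there are $h_1,h_2\ge0$, determined by the bulk, with $h_1+h_2=H$ and
\[
f(j,k)\ge h_1\1_{\{j\le m\}}+h_2\1_{\{k\le m\}}\qquad\text{for all }j,k .
\]
\end{lemma}

\begin{proof}
Suppose $j,k\le m<j',k'$. The path attaining $T(j,k')$ starts below the path attaining $T(j',k)$ on the left side of the bulk, and it ends further left on the top side. The two paths must therefore share a vertex. Exchanging their parts after that vertex gives
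\[
T(j,k')+T(j',k)\le T(j,k)+T(j',k').
\]
The linear terms in $f$ are the same on both sides, so on $G$,
\begin{equation}\label{eq:cross}
f(j,k')+f(j',k)\ge f(j,k)+f(j',k')\ge H .
\end{equation}
Let $h_1$ be the smaller of $H$ and $\min_{j\le m<k'}f(j,k')$, and let $h_2=H-h_1$. Then $f(j,k')\ge h_1$ whenever $j\le m<k'$. Also $f(j',k)\ge h_2$ whenever $k\le m<j'$: this follows from $G_1$ if $h_1=H$, and from \eqref{eq:cross} otherwise. When both indices are at most $m$, the claim is $G_2$. When both exceed $m$, it is $G_1$.
\end{proof}

Next we show that $G$ costs no more than a deficit $H$ in a single passage time.

\begin{lemma}\label{lem:bulk}
We have $\log\PP(G)\ge-\frac23\sqrt{2n}-C\log n$.
\end{lemma}

\begin{proof}
Both $G_1$ and $G_2$ are decreasing, so $\PP(G)\ge\PP(G_1)\PP(G_2)$.

For $G_1$, put $p=n-k$, $q=n-j$ and $r=p+q+\lfloor K/4\rfloor$, so that $K/4\le r\le3n$. An $r\times r$ square contains a $p\times q$ rectangle followed diagonally by a disjoint $q\times p$ rectangle. As the weights are nonnegative, \eqref{eq:LR} gives
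\[
\PP\big(f(j,k)<0\big)^2=\PP\big(L^{p,q}>2(p+q)+K\big)^2\le\PP(L^{r,r}\ge4r+K)\le Ce^{-cK^{3/2}/\sqrt r}.
\]
The right side is at most $Ce^{-cn^{1/7}}$, and a union bound shows that $\PP(G_1)\to1$.

For $G_2$, let $b=\lceil n^{5/7}\rceil$ and $s=n+2b$. The points $u=(1-b,-b)$ and $v=(n+b,n+b-1)$ span a square of $s\times s$ vertices around the bulk. For $0\le j,k\le m$, let $X_j=L(u;(0,j))$ and $Y_k=L((n-k,n);v)$. Concatenating paths gives
\[
L(u;v)\ge X_j+T(j,k)+Y_k .
\]
Suppose that $X_j$ and $Y_j$ are at least $4b+2j-K/2$ for every $j\le m$. Then $f(j,k)\ge4s-L(u;v)$ for all $j,k\le m$. So $G_2$ holds if in addition $L(u;v)\le4s-H$.

Both $X_j$ and $Y_j$ have the law of $L^{b,b+j+1}$, and for $j\le m$,
\[
\big(\sqrt b+\sqrt{b+j+1}\big)^2\ge4b+2j-\frac{j^2}{4b}\ge4b+2j-\frac K4 .
\]
By \eqref{eq:LR}, each of them falls below $4b+2j-K/2$ with probability at most $Ce^{-cK^3/b}\le Ce^{-cn^{4/7}}$. Since $s-H/4\ge n$, the lower bound in \eqref{eq:DIK} now gives
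\[
\PP(G_2)\ge\PP(L^{s,s}\le4s-H)-Cme^{-cn^{4/7}}\ge n^{-C}e^{-H^3/(192n)}-Cme^{-cn^{4/7}}.
\]
Finally $H^3/(192n)=\frac23\sqrt{2n}$, and the subtracted term is negligible because $\frac47>\frac12$.
\end{proof}

The last lemma measures what is gained by lightening one end of $\cp$.

\begin{lemma}\label{lem:walk}
Uniformly in $0\le h\le H$, the event
\begin{equation}\label{eq:walk}
\sum_{i=j+1}^{n-1}x_i\ge2(n-1-j)-h\1_{\{j\le m\}}\qquad\text{for all }0\le j\le n-1
\end{equation}
has probability at least $\exp(-nI(2)+h/2-Cn^{3/7})$.
\end{lemma}

\begin{proof}
Let $S_t$ be a random walk with $\mathrm{Exp}(1)$ steps, and let $1\le\lambda\le2$. If $S_r\ge\lambda r$, shift the first $r$ steps cyclically so that they begin just after a minimum of $S_t-\lambda t$. The shifted walk stays on or above the line $\lambda t$. By exchangeability, the Poisson formula for $\PP(S_r\ge\lambda r)$, and $r!\le e\sqrt r\,(r/e)^r$,
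\[
\PP(S_t\ge\lambda t\text{ for all }t\le r)\ge\frac{\PP(S_r\ge\lambda r)}{r}\ge\frac{e^{-\lambda r}(\lambda r)^{r-1}}{r!}\ge\frac{e^{-rI(\lambda)}}{6r^{3/2}} .
\]
Apply this to $x_{n-1},\dots,x_{m+1}$ with $\lambda=2$, and to $x_m,\dots,x_1$ with $\lambda=2-h/m$. The two events are independent, and together they imply \eqref{eq:walk}. For $0\le t\le1$,
\[
I(2-t)=I(2)-t-\log(1-t/2)\le I(2)-t/2+t^2/4 .
\]
Hence $mI(2-h/m)\le mI(2)-h/2+H^2/(4m)$. The lemma follows since $H^2/m=O(n^{3/7})$.
\end{proof}

\begin{proof}[Proof of the lower bound \eqref{eq:lower}]
Condition on bulk weights for which $G$ holds, and take $h_1,h_2$ from Lemma~\ref{lem:split}. Consider three events:
\begin{itemize}
\item $\omega_{(0,n)}\ge K+4$;
\item the $x_i$ satisfy \eqref{eq:walk} with $h=h_1$;
\item the $y_i$ satisfy \eqref{eq:walk} with $h=h_2$.
\end{itemize}
When all three occur, the left side of \eqref{eq:criterion} is at least
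\[
K+2(n-j)+2(n-k)-h_1\1_{\{j\le m\}}-h_2\1_{\{k\le m\}},
\]
and this is at least $T(j,k)$ by Lemma~\ref{lem:split}. So $\cp$ is the geodesic.

Given the bulk, the three events are independent. By Lemma~\ref{lem:walk}, their intersection has conditional probability at least $\exp(-2nI(2)+H/2-Cn^{3/7})$, whatever the values of $h_1$ and $h_2$. Multiplying by $\PP(G)$ and using Lemma~\ref{lem:bulk},
\[
\log\PP(\cp=\gamma_n^*)\ge-2nI(2)+2\sqrt{2n}-\tfrac23\sqrt{2n}-Cn^{3/7}.
\]
This is \eqref{eq:lower}.
\end{proof}

\appendix
\section{The lower tail for general weights}

Both appendices are in the setting of Theorem~\ref{thm:corners}, and neither is needed for Theorem~\ref{thm:probability}. The first uses the classical method of disjoint parallel routes, as in \cite{CZ,ABGS,MN}. A bounded number of routes is enough here.

\begin{lemma}\label{lem:lowertail}
For all $\delta,A>0$ and all large $n$, we have $\PP(L_n<(dn+1)(\mu-\delta))\le e^{-An}$.
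\end{lemma}

\begin{proof}
Choose $\ell$ with $z(\ell\1)>d\ell(\mu-\delta/2)$. The variable $Z(0;\ell\1)$ has exponential moments. By Chernoff's bound there is $c_1>0$ such that, for every $t$, the average of $t$ independent copies of it is below $d\ell(\mu-\delta/2)$ with probability at most $e^{-c_1t}$.

Fix an integer $k>A\ell/c_1$ and put $M=\lfloor n/\ell\rfloor-3k$. For $1\le i\le k$, let $u_i=3i\ell e_1$ and
\[
R_i=\sum_{t=0}^{M-1}Z\big(u_i+t\ell\1;\ u_i+(t+1)\ell\1\big).
\]
These $kM$ summands depend on disjoint sets of weights. So, outside an event of probability $e^{-c_1kM}=o(e^{-An})$, some $R_i$ is at least $Md\ell(\mu-\delta/2)$.

Join $0$ to $u_i$, and $u_i+M\ell\1$ to $n\1$, by fixed directed paths. For each $i$ this adds at most $B=d\ell(3k+1)+1$ weights to $R_i$, and $B$ does not depend on $n$. By Assumption~\ref{ass:tail}, all the added weights are at least $-\delta n/(4B)$, outside an event of probability $Ce^{-cn^\nu}=o(e^{-An})$. Off the two exceptional events,
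\[
L_n\ge Md\ell(\mu-\delta/2)-\delta n/4\ge(dn+1)(\mu-\delta),
\]
because $Md\ell=dn+O(1)$.
\end{proof}

\section{Excursions from the corner path}

An \emph{excursion} is a directed path with both endpoints on $\cp$ and with $r\ge1$ interior vertices, none of them on $\cp$. It skips a block of $r$ consecutive vertices of $\cp$. This block contains a corner, since two vertices on one straight side are joined by only one directed path. Every path in $\Gamma_n$ is obtained from $\cp$ by replacing disjoint blocks with excursions.

\begin{lemma}\label{lem:excursions}
Fix $\lambda>\mu$. Let $E_n$ be the event that the interior of every excursion has average weight at most $\lambda$. Then $\inf_n\PP(E_n)>0$.
\end{lemma}

\begin{proof}
For $x\in\ZZ_{\ge0}^d$ with $|x|=r+1$, let $W_x=L(0;x)-\omega_0-\omega_x$, and put
\[
p_r=\min_{|x|=r+1}\PP(W_x\le\lambda r).
\]
At most $(d-1)r$ blocks of length $r$ contain a corner. Harris's inequality therefore gives $\PP(E_n)\ge\prod_{r\ge1}p_r^{(d-1)r}$. Each $p_r$ is positive, since $\PP(\omega_0\le\lambda)>0$ by \eqref{eq:mean}. It remains to show that $\sum_rr(1-p_r)<\infty$.

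Let $\bar W_x$ be the value of $W_x$ after the weights are truncated to $[-r^{1/4},r^{1/4}]$. The weights have exponential tails, and at most $(r+2)^d$ of them are involved. So $\PP(W_x\ne\bar W_x)$ and $\EE|W_x-\bar W_x|$ are both at most $Ce^{-cr^{1/4}}$. By \eqref{eq:mean}, it follows that $\EE\bar W_x\le\mu r+C$.

Now $\bar W_x$ is a function of the $r$ independent layers $(\omega_y:|y|=i)$, $1\le i\le r$. A directed path meets each layer once, so changing one layer changes $\bar W_x$ by at most $2r^{1/4}$. McDiarmid's inequality gives $\PP(\bar W_x>\lambda r)\le e^{-c\sqrt r}$ for large $r$. Hence $1-p_r\le Ce^{-cr^{1/4}}$, and the sum converges.
\end{proof}

\end{document}
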